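\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calP}{\mathcal{P}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Ric}{Ric}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{thmalph}{Theorem}
\renewcommand{\thethmalph}{\Alph{thmalph}}
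\newtheorem{coralph}[thmalph]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Sharp inequalities for Poisson transforms]{On sharp inequalities for some conformally invariant Poisson transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the norm and all optimizers of the Poisson transform between the Heisenberg groups $H^{2n-1}$ and $H^{2n+1}$ at the conformally invariant Lebesgue exponents, proving a conjecture of M\"ollers, {\O}rsted and Zhang. The inequality belongs to a weighted family, and we bound its deficit from above and from below by the same distance to the optimizers.\\
These results follow from a pointwise estimate which holds on every rank one symmetric space of noncompact type: for $2\leq p<\infty$ the decreasing rearrangement of the Poisson transform of a unit vector in $L^p$ lies below that of the spherical function, with a remainder term.
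\end{abstract}

\maketitle

\section{Introduction}

When an inequality between a function and its boundary values is invariant under a large group, one expects its optimizers to come from a single orbit. The model is Carleman's inequality \cite{Car21}
$$ \int_{|z|<1}e^{2u}\leq\frac{1}{4\pi}\Big(\int_{|z|=1}e^u\Big)^2 $$
for harmonic functions on the disc, whose optimizers are generated from the constants by the M\"obius group. Hang--Wang--Yan~\cite{HWY08} and Chen~\cite{Che14} found analogues in higher dimensions for the harmonic and the Caffarelli--Silvestre extension. M\"ollers--{\O}rsted--Zhang~\cite{MOZ16} computed the corresponding Poisson transform on the Heisenberg group, proved its $L^p$-$L^q$ boundedness, and conjectured the sharp form of that estimate.

In this paper we prove their conjecture. The symmetrization and reflection methods of the Euclidean theory are not available on the Heisenberg group. We work instead with the level sets of the Poisson transform in complex hyperbolic space, and this gives in addition
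\begin{enumerate}
\item a sharp bound for the volume of each single superlevel set,
\item matching upper and lower bounds for the deficit, and
\item the same results over the reals, the quaternions and the octonions.
\end{enumerate}

\subsection{The Heisenberg group}

Let $n\geq1$. On $H^{2n+1}=\CC^n\oplus\RR$ we use Lebesgue measure and the conventions
$$ (z,t)\cdot(\zeta,t')=(z+\zeta,t+t'+2\Im(z\cdot\overline\zeta)),\qquad |(z,t)|=(|z|^4+t^2)^{\frac14}, $$
and we regard $H^{2n-1}$ as the subgroup $\{z_n=0\}$. For $-2n<a<0$ the Poisson transform of \cite{MOZ16} is
$$ P_af(\xi)=c_{n,a}\int_{H^{2n-1}}\frac{|z_n|^{-a}}{|\xi^{-1}\eta|^{2n-a}}f(\eta)\,d\eta,\qquad c_{n,a}=\frac{2^{\frac{2n-a-4}{2}}\Gamma(\frac{2n-a}{4})^2}{\pi^n\Gamma(-\frac a2)}, $$
where $\xi=(z,t)\in H^{2n+1}$. It solves the Dirichlet problem on $H^{2n-1}$ for the operator $|z_n|^2\mathcal L+a(x_n\partial_{x_n}+y_n\partial_{y_n})$, with $\mathcal L$ the CR Laplacian. All functions may be complex-valued.

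Put $p=\frac{4n}{2n+a}\in(2,\infty)$, and let $\calM\subseteq L^p(H^{2n-1})$ consist of the functions obtained from
$$ f_0(\zeta,t')=((1+|\zeta|^2)^2+t'^2)^{-\frac{2n+a}{4}} $$
by left translations, dilations $(\zeta,t')\mapsto(r\zeta,r^2t')$ and multiplication by complex numbers. We measure the distance from $f\neq0$ to $\calM$ by
\begin{equation}\label{eq:D}
 D(f)=\frac{1}{\|f\|_p^p}\inf\Big\{\int|f-h|^2(|f|+|h|)^{p-2}:h\in\calM,\ \|h\|_p=\|f\|_p\Big\}.
\end{equation}
For $p\geq2$ the integrand is comparable to $|h|^{p-2}|f-h|^2+|f-h|^p$. Finally, for $q>p$ let $L^q(w_q)$ be the Lebesgue space on $H^{2n+1}$ with the weight
$$ w_q(z,t)=|z_n|^{\frac{2nq}{p}-2n-2}. $$

\begin{thmalph}\label{thm:A}
Let $-2n<a<0$ and $p=\frac{4n}{2n+a}<q<\infty$.
\begin{enumerate}
\item Every $f\in L^p(H^{2n-1})$ satisfies
\begin{equation}\label{eq:A}
 \|P_af\|_{L^q(w_q)}\leq C_{n,a,q}\|f\|_{L^p(H^{2n-1})},
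\end{equation}
where
$$ C_{n,a,q}=c_{n,a}\Big(\frac{\pi^n}{4^{n-1}\Gamma(n)}\Big)^{\frac{2n-a}{4n}}\Big(\frac{4\pi^{n+1}}{\Gamma(n)}\int_0^\infty{_2F_1}\big(\tfrac{2n+a}{4},\tfrac{2n-a}{4};n;-s\big)^qs^{n-1}\,ds\Big)^{\frac1q}. $$
\item Equality holds in \eqref{eq:A} if and only if $f\in\calM$.
\item There is a constant $c=c(n,a,q)>0$ such that for all $f\neq0$
$$ c\,D(f)\leq1-\frac{\|P_af\|_{L^q(w_q)}}{C_{n,a,q}\|f\|_{L^p(H^{2n-1})}}\leq c^{-1}D(f). $$
\end{enumerate}
\end{thmalph}

For $q=\frac{4n+4}{2n+a}$ the weight equals $1$, and parts (1) and (2) are then the conjecture of \cite[Section 1.2]{MOZ16}, which to our knowledge had remained open. Other values of $q$ give the sharp unweighted inequalities for the Poisson transforms of the mixed boundary value problems in \cite{MOZ16} (see Remark~\ref{rem:Mixed}). The functions $P_af$ with $f\in\calM$ also occur as extremals in the sharp Sobolev trace inequalities of Yang--Yu~\cite{YY26}, which bound $\|f\|_p$ from above by a Hilbert space norm of an extension of $f$.

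\subsection{Rank one symmetric spaces}

Let $X$ be the hyperbolic space of dimension $n$ over $\FF=\RR,\CC,\HH$ or $\OO$, with $n\geq2$ for $\FF=\RR$ and $n=2$ for $\FF=\OO$. Fix a base point $o$, let $db$ be the rotation invariant probability measure on the sphere at infinity $\partial X$, and let $k(x,b)$ be the Poisson kernel. For $1<p<\infty$ and $\frac1p+\frac1{p'}=1$ the equivariant Poisson transform on $L^p(\partial X)$ is
$$ \calP_pf(x)=\int_{\partial X}k(x,b)^{\frac1{p'}}f(b)\,db, $$
and $\varphi_p=\calP_p1$ is a spherical function. We put
$$ \calM_p=\{\lambda\,k(x,\cdot)^{\frac1p}:\lambda\in\CC,\ x\in X\}\subseteq L^p(\partial X) $$
and define $D(f)$ by \eqref{eq:D} with $\calM_p$ in place of $\calM$. The decreasing rearrangement of a function $u$ on $X$ is
$$ u^*(s)=\inf\{t>0:\vol\{|u|>t\}\leq s\},\qquad s\geq0. $$

\begin{thmalph}\label{thm:B}
Let $1<p<\infty$ if $\FF=\RR,\CC$, and $2\leq p<\infty$ if $\FF=\HH,\OO$. There is a constant $c=c(X,p)>0$ such that the following holds for all $f\in L^p(\partial X)$ with $\|f\|_p=1$.
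\begin{enumerate}
\item For every $s\geq0$,
$$ \frac{c}{1+s}\,D(f)\leq\varphi_p^*(s)-(\calP_pf)^*(s)\leq c^{-1}\varphi_p^*(s)\,D(f). $$
\item For every $t\in(0,1)$,
$$ \vol\{|\calP_pf|>t\}\leq\vol\{\varphi_p>t\}, $$
with equality if and only if $f\in\calM_p$.
\end{enumerate}
\end{thmalph}

Thus $f=1$ maximizes $\int_X\Psi(|\calP_pf|)$ on the unit sphere of $L^p(\partial X)$ for every nondecreasing $\Psi\geq0$, convex or not. It also maximizes every rearrangement invariant norm of $\calP_pf$, including the endpoint weak $L^p$ norm for $p>2$. For Lebesgue norms we obtain:

\begin{coralph}\label{cor:C}
Let $p$ be as in Theorem~\ref{thm:B} and $\max(p,p')<q<\infty$. The norm of $\calP_p:L^p(\partial X)\to L^q(X)$ is $\|\varphi_p\|_q$, and it is attained exactly on $\calM_p$. Moreover, with $c=c(X,p,q)>0$,
$$ c\,D(f)\leq1-\frac{\|\calP_pf\|_q}{\|\varphi_p\|_q\|f\|_p}\leq c^{-1}D(f),\qquad f\neq0. $$
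\end{coralph}

Theorem~\ref{thm:A} is the case $\FF=\CC$, $p>2$ of this corollary in different coordinates. For $\FF=\RR$ much of the corollary is known. After \cite{HWY08,Che14}, Gluck~\cite{Glu20} found the norm and the optimizers for $q>p$, $q\geq\frac{n}{n-1}p'$. Lower bounds for the deficit were proved for the harmonic extension by Frank--Peteranderl--Read~\cite{FPR}, and in Gluck's range by Yang--Zhang~\cite{YZ26}, both for $n\geq3$. For $p\geq2$ the quantity $D(f)$ is an invariant way of writing the two-term distance of \cite{FPR}. We have not found Theorem~\ref{thm:B} in the literature even for $\FF=\RR$, nor Corollary~\ref{cor:C} for any space of nonconstant curvature.

\subsection{Relation to the isoperimetric problem}

The function $u=\calP_pf$ is an eigenfunction of the Laplacian of $X$. By the level set method of Talenti~\cite{Tal76} and Chiti~\cite{Chi82}, the isoperimetric inequality of $X$ gives a differential inequality for $u^*$, and this shows that $u^*/\varphi_p^*$ is largest at infinity. There the ratio can be read off from the boundary values, and it is at most $\|f\|_p$. The strategy is modelled on the work of Nicola--Tilli~\cite{NT22} and Kulikov~\cite{Kul22} on holomorphic functions, which Li--Su~\cite{LS24} carried over to the complex ball assuming the isoperimetric inequality. For the remainder term we expand $u$ around its maximum and use that the first order term has vanishing spherical means. We learned this idea from G\'omez--Guerra--Ramos--Tilli~\cite{GGRT24}, who applied it in the Fock space. The range $p<2$ is reduced to $p>2$ by the sharp Hardy--Littlewood--Sobolev inequalities of Lieb~\cite{Lie83} and Frank--Lieb~\cite{FL12}.

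The isoperimetric property of geodesic balls in $X$ is classical for $\FF=\RR$. In the other cases it was known as the Gromov--Ros conjecture, and it is the main result of a recent preprint of Kalaj~\cite{Kal26}, who also gives applications to Bergman spaces. So that our results do not rest on a preprint, we include a short proof of the inequality. We claim no priority for it.

\subsection{Structure of the paper}

Section~\ref{sec:Prelim} collects the properties of $\calP_p$ that we need and expresses $D(f)$ through the maximum of $|\calP_pf|$. In Section~\ref{sec:Comparison} we compare the rearrangements of $\calP_pf$ and $\varphi_p$. The remainder term is obtained in Section~\ref{sec:Remainder}, which completes the proofs of Theorem~\ref{thm:B} and Corollary~\ref{cor:C}. Theorem~\ref{thm:A} is deduced in Section~\ref{sec:Heisenberg}. Appendix~\ref{sec:Iso} contains the proof of the isoperimetric inequality.

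\section{Poisson transforms on rank one spaces}\label{sec:Prelim}

For the standard facts about Poisson kernels and spherical functions used in this section see \cite{Hel84,Hel94}.

\subsection{Rank one spaces}

Put
$$ m=\dim_\RR X-1,\qquad \ell=\dim_\RR\FF-1,\qquad Q=m+\ell. $$
We scale the metric so that for a unit vector $v$ the Jacobi operator $R(\cdot,v)v$ on $v^\perp$ has the eigenvalues $-1$ and $-4$ with multiplicities $m-\ell$ and $\ell$. Let $G$ be the identity component of the isometry group and $K$ the stabilizer of $o$. The group $K$ is connected and transitive on the unit sphere of $T_oX$, which we identify with $\partial X$.

Write $r=\dist(o,\cdot)$, let $B_\rho=\{r<\rho\}$, and let $V(\rho)=\vol B_\rho$. Then $V'(\rho)=|S^m|\sinh^m\rho\cosh^\ell\rho$. Define the increasing function $I$ by $I(V(\rho))=V'(\rho)$. We have
\begin{equation}\label{eq:Volume}
 v_\infty:=\lim_{\rho\to\infty}e^{-Q\rho}V(\rho)\in(0,\infty),\qquad\lim_{s\to\infty}\frac{I(s)}{s}=Q.
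\end{equation}

\begin{theorem}[see \cite{Kal26} and Appendix~\ref{sec:Iso}]\label{thm:Iso}
Every bounded open set $\Omega\subseteq X$ with smooth boundary satisfies $\area(\partial\Omega)\geq I(\vol\Omega)$.
\end{theorem}

\subsection{The Poisson kernel}

The Poisson kernel is $k(x,b)=e^{-Q\beta_b(x)}$, where $\beta_b$ is the Busemann function of $b$ vanishing at $o$. It is smooth on $X\times\partial X$, and $k(go,\cdot)$ is the Jacobian of $g^{-1}$ on $\partial X$ for $g\in G$. In particular $\int k(x,b)\,db=1$. If $\theta$ is the angle between $b$ and $b'$ at $o$, then comparison with curvature $-1$ gives
\begin{equation}\label{eq:KernelBound}
 e^{-Qr}\leq k(\exp_o(rb),b')\leq(\cosh r-\sinh r\cos\theta)^{-Q}.
\end{equation}
For $\FF=\RR,\CC$ we may realize $X$ as the unit ball of $\FF^n$, with $o=0$ and $|x|=\tanh r$. Then
\begin{equation}\label{eq:BallKernel}
 k(x,b)=\Big(\frac{1-|x|^2}{|1-\langle x,b\rangle|^2}\Big)^{\frac Q2}.
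\end{equation}

The group $G$ acts isometrically on $L^p(\partial X)$ by $\pi_p(g)f(b)=k(go,b)^{1/p}f(g^{-1}b)$, and
$$ \calP_p(\pi_p(g)f)=(\calP_pf)\circ g^{-1}. $$
Since $|\nabla\beta_b|=1$ and $\Delta\beta_b=Q$, every $u=\calP_pf$ satisfies
\begin{equation}\label{eq:Eigen}
 \Delta u=-\kappa u,\qquad\kappa=\frac{Q^2}{pp'}>0.
\end{equation}

\subsection{Spherical functions and boundary values}

The function $\varphi_p$ is the radial solution of \eqref{eq:Eigen} with value $1$ at $o$. As a function of $r$ it is given by
\begin{equation}\label{eq:Spherical}
 \varphi_p(r)=\varphi_{p'}(r)={_2F_1}\Big(\frac{Q}{2p},\frac{Q}{2p'};\frac{m+1}{2};-\sinh^2r\Big).
\end{equation}
It is positive, and it is strictly decreasing because
\begin{equation}\label{eq:RadialODE}
 V'(r)\varphi_p'(r)=-\kappa\int_{B_r}\varphi_p.
\end{equation}
Hence $\varphi_p^*(V(r))=\varphi_p(r)$. The behaviour of the hypergeometric function at infinity shows that
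\begin{equation}\label{eq:Asymptotics}
 c_p:=\lim_{r\to\infty}e^{\frac{Qr}{p}}\varphi_p(r)\in(0,\infty)\qquad\text{for }p>2.
\end{equation}
By the Cauchy--Schwarz inequality $\varphi_2\leq(\varphi_p\varphi_{p'})^{1/2}=\varphi_p$ for every $p$. It follows that for all $1<p<\infty$ the function $\varphi_p$ vanishes at infinity and belongs to $L^q(X)$ for $q>\max(p,p')$. It is not integrable, by the first inequality in \eqref{eq:KernelBound}.

Let $C_0(X)$ be the space of continuous functions vanishing at infinity.

\begin{lemma}\label{lem:Boundary}
\begin{enumerate}
\item For $1<p<\infty$ and $f\in L^p(\partial X)$ we have $\calP_pf\in C_0(X)$ and $\|\calP_pf\|_\infty\leq\|f\|_p$.
\item If $p>2$ and $f$ is continuous, then $e^{Qr/p}\,\calP_pf(\exp_o(rb))\to c_pf(b)$ as $r\to\infty$, uniformly in $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
The bound in (1) is H\"older's inequality. For bounded $f$ we have $|\calP_pf|\leq\|f\|_\infty\varphi_p$, so (1) follows by density. For (2) observe that $b'\mapsto k(\exp_o(rb),b')^{1/p'}/\varphi_p(r)$ is a probability density. By \eqref{eq:KernelBound} and \eqref{eq:Asymptotics} it is $O(e^{-Qr(1/p'-1/p)})$ on $\{\theta\geq\varepsilon\}$ for each $\varepsilon>0$, uniformly in $b$. Since $p>2$, these densities form an approximate identity.
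\end{proof}

\subsection{The distance to the optimizers}

We write $\asymp$ for a two-sided estimate with constants depending only on $p$.

\begin{lemma}\label{lem:Distance}
Let $1<p<\infty$ and $\|f\|_p=1$. For $h=\lambda k(x,\cdot)^{1/p}$ with $|\lambda|=1$ we have
\begin{equation}\label{eq:Distance}
 1-\Re\big(\overline\lambda\,\calP_pf(x)\big)\asymp\int_{\partial X}|f-h|^2(|f|+|h|)^{p-2}\,db.
\end{equation}
Consequently $D(f)\asymp1-\|\calP_pf\|_\infty$, and $D(f)=0$ if and only if $f\in\calM_p$.
\end{lemma}

\begin{proof}
For $z\in\CC$ we have
$$ |z|^p-1-p(\Re z-1)\asymp|z-1|^2(1+|z|)^{p-2}. $$
Indeed, the left side is positive for $z\neq1$ by strict convexity, has a nondegenerate minimum at $z=1$, and grows like $|z|^p$. Insert $z=f/h$, multiply by $|h|^p=k(x,\cdot)$ and integrate. This gives \eqref{eq:Distance}. The remaining claims follow by minimizing over $\lambda$ and $x$; the minimum of the left side of \eqref{eq:Distance} is attained because $\calP_pf\in C_0(X)$.
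\end{proof}

\section{Eigenfunctions vs.\ spherical functions}\label{sec:Comparison}

In this section and the next we write $\varphi=\varphi_p$, and for $u\in C_0(X)$ we put
$$ U(s)=\int_0^su^*,\qquad\Phi(s)=\int_0^s\varphi^*. $$

\subsection{A differential inequality}

\begin{lemma}\label{lem:Talenti}
Let $u\in C_0(X)$ satisfy \eqref{eq:Eigen}. For $0<s_1<s_2\leq\infty$ we have
\begin{equation}\label{eq:Talenti}
 u^*(s_1)-u^*(s_2)\leq\kappa\int_{s_1}^{s_2}\frac{U(s)}{I(s)^2}\,ds,
\end{equation}
where $u^*(\infty)=0$, and equality holds for $u=\varphi$. If $u\neq0$, then $u^*$ is a homeomorphism from $[0,\infty)$ onto $(0,\|u\|_\infty]$ with inverse $\mu(t)=\vol\{|u|>t\}$.
\end{lemma}

\begin{proof}
Assume $u\neq0$. The function $|u|^2$ is real analytic and not constant, so all its level sets have measure zero. Hence $\mu$ is continuous on $(0,\infty)$ and $\mu(t)\to\infty$ as $t\to0$. Since $|u|$ is continuous and $X$ is connected, $\mu$ is strictly decreasing on $(0,\|u\|_\infty]$. This proves the last statement.

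On $\{u\neq0\}$ the function $v=|u|$ is smooth, and $\Delta v\geq-\kappa v$ because $|\nabla v|\leq|\nabla u|$. By Sard's theorem almost every $t\in(0,\|u\|_\infty)$ is a regular value of $v$. For such $t$ the set $\{v>t\}$ is bounded with smooth boundary, and
$$ \int_{\{v=t\}}\frac{1}{|\nabla v|}=-\mu'(t),\qquad\int_{\{v=t\}}|\nabla v|=-\int_{\{v>t\}}\Delta v\leq\kappa\,U(\mu(t)). $$
Theorem~\ref{thm:Iso} and the Cauchy--Schwarz inequality give
$$ I(\mu(t))^2\leq\area(\{v=t\})^2\leq-\kappa\,U(\mu(t))\,\mu'(t). $$
If $F$ is a primitive of $\kappa U/I^2$, this says that the decreasing function $F\circ\mu$ has derivative at most $-1$ almost everywhere. Hence $F(\mu(t_2))-F(\mu(t_1))\geq t_1-t_2$ for $t_2<t_1$. The choice $t_i=u^*(s_i)$ gives \eqref{eq:Talenti} for finite $s_2$, and then also for $s_2=\infty$. Finally, \eqref{eq:RadialODE} is the equation $(\varphi^*)'=-\kappa\Phi/I^2$.
\end{proof}

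\begin{proposition}\label{prop:Ratio}
Let $u\in C_0(X)$ satisfy \eqref{eq:Eigen}, and put $M=\limsup_{s\to\infty}u^*(s)/\varphi^*(s)$. Then
$$ \|u\|_\infty\,\varphi^*(s)\leq u^*(s)\leq M\varphi^*(s)\qquad\text{for all }s\geq0. $$
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:Talenti} the function $u^*$ is locally Lipschitz on $(0,\infty)$, and almost everywhere
$$ (u^*\Phi-U\varphi^*)'=(u^*)'\Phi-U(\varphi^*)'\geq-\frac{\kappa U\Phi}{I^2}+\frac{\kappa U\Phi}{I^2}=0. $$
As $u^*\Phi-U\varphi^*$ vanishes at $0$, it is nonnegative. This means that $u^*/\varphi^*\geq U/\Phi$ and that $U/\Phi$ is nondecreasing. The limit of $U/\Phi$ at $0$ is $\|u\|_\infty$, which gives the lower bound. Since $\Phi(s)\to\infty$, the limit of $U/\Phi$ at infinity is at most $M$, and hence $U\leq M\Phi$. Using Lemma~\ref{lem:Talenti} again we find for $s>0$
$$ u^*(s)\leq\kappa\int_s^\infty\frac{U}{I^2}\leq M\kappa\int_s^\infty\frac{\Phi}{I^2}=M\varphi^*(s). $$
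The case $s=0$ follows by continuity.
\end{proof}

\subsection{The ratio at infinity}

\begin{proposition}\label{prop:Main}
Let $2\leq p<\infty$ and $f\in L^p(\partial X)$. Then $(\calP_pf)^*\leq\|f\|_p\,\varphi_p^*$ on $[0,\infty)$.
\end{proposition}

\begin{proof}
Suppose first that $p>2$, that $f$ is continuous and that $u=\calP_pf\neq0$. Let $\varepsilon>0$. By Lemma~\ref{lem:Boundary}~(2) there is $\rho>0$ such that
$$ |u(\exp_o(rb))|\leq c_p(|f(b)|+\varepsilon)e^{-\frac{Qr}{p}}\qquad\text{for }r\geq\rho,\ b\in\partial X. $$
Integration in polar coordinates gives, for small $t>0$,
$$ \mu(t)\leq V(\rho)+\int_{\partial X}V\Big(\frac pQ\log\frac{c_p(|f(b)|+\varepsilon)}{t}\Big)\,db. $$
We multiply by $t^p$, use \eqref{eq:Volume}, and let first $t\to0$ and then $\varepsilon\to0$. The result is
$$ \limsup_{s\to\infty}s\,u^*(s)^p=\limsup_{t\to0}t^p\mu(t)\leq v_\infty c_p^p\|f\|_p^p. $$
On the other hand $s\,\varphi^*(s)^p\to v_\infty c_p^p$ by \eqref{eq:Volume} and \eqref{eq:Asymptotics}. Thus $M\leq\|f\|_p$ in Proposition~\ref{prop:Ratio}, and the claim follows in this case.

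Keep $f$ continuous and let $p\downarrow2$. Then $\|f\|_p\to\|f\|_2$, and $\calP_pf\to\calP_2f$ and $\varphi_p^*\to\varphi_2^*$ pointwise. Fatou's lemma applied to the superlevel sets gives $(\calP_2f)^*\leq\liminf_{p\downarrow2}(\calP_pf)^*$, so the claim holds for $p=2$ as well.

Finally, $\|u_1^*-u_2^*\|_\infty\leq\|u_1-u_2\|_\infty$ for $u_1,u_2\in C_0(X)$. By Lemma~\ref{lem:Boundary}~(1) the claim therefore extends from continuous $f$ to all of $L^p(\partial X)$.
\end{proof}

\section{The remainder term}\label{sec:Remainder}

We first produce a gap between $U$ and $\Phi$ at one fixed volume, and then use the differential inequality to spread it to all volumes. In Sections~\ref{sec:Local}--\ref{sec:Small} the letters $c$ and $C$ denote positive constants depending only on $X$ and $p$.

\subsection{Expansion around the maximum}\label{sec:Local}

\begin{lemma}\label{lem:Local}
Let $2\leq p<\infty$. There is $s_0=s_0(X,p)>0$ with the following property. If $\|f\|_p=1$, $u=\calP_pf$ and $\delta=1-\|u\|_\infty$, then
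$$ \Phi(s_0)-U(s_0)\geq\tfrac12s_0\,\delta. $$
\end{lemma}

\begin{proof}
After replacing $f$ by $\lambda\pi_p(g)f$ with $|\lambda|=1$ we may assume that $u(o)=\|u\|_\infty$, that is, $\int f\,db=1-\delta$. Let $0<\rho\leq\frac12$ and $s=V(\rho)$. We first assume $\delta\leq\delta_0$, where $\delta_0\in(0,\frac12]$ is a small constant. Neither $\delta_0$ nor the constants below depend on $\rho$.

By \eqref{eq:Distance} with $h=1$ we have $\|f-1\|_2^2+\|f-1\|_p^p\leq C\delta$. The function $f_1=f-(1-\delta)$ therefore satisfies
$$ \int f_1\,db=0,\qquad\|f_1\|_2\leq C\delta^{\frac12},\qquad\|f_1\|_p\leq C\delta^{\frac1p}. $$
Put $v=\calP_pf_1=u-(1-\delta)\varphi$. Averaging over $K$ shows that $v$ has mean zero on every sphere around $o$, and $v(o)=0$. Since the kernel is smooth, the $C^2$-norm of $v$ on $B_1$ is at most $C\delta^{1/2}$. Both $\Re u$ and $\varphi$ are maximal at $o$, so $\nabla\Re v(o)=0$. Hence
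$$ |\Re v|\leq C\delta^{\frac12}r^2,\qquad|\Im v|\leq C\delta^{\frac12}r\qquad\text{on }B_1. $$
If $\delta_0$ is small, then $\Re u\geq\frac12\varphi(1)$ on $B_1$, and there
$$ 0\leq|u|-\Re u\leq\frac{(\Im v)^2}{2\Re u}\leq C\delta r^2. $$
The function $\psi=|u|-(1-\delta)\varphi=\Re v+(|u|-\Re u)$ thus satisfies
\begin{equation}\label{eq:Psi}
 |\psi|\leq C\delta^{\frac12}r^2\ \text{ on }B_1,\qquad\int_{B_\rho}\psi\leq C\delta\rho^2s,\qquad\|\psi\|_\infty\leq\|v\|_\infty\leq C\delta^{\frac1p}.
\end{equation}

Now let $t=(1-\delta)\varphi(\rho)$ and $E=\{|u|>t\}$. Since $u^*\leq t+(u^*-t)_+$, and since $(1-\delta)\varphi-t$ is positive exactly on $B_\rho$, we have
\begin{equation}\label{eq:UBound}
 U(s)\leq st+\int_E\big((1-\delta)\varphi-t+\psi\big)\leq(1-\delta)\Phi(s)+\int_{B_\rho}\psi+\int_{E\triangle B_\rho}|\psi|.
\end{equation}
At each point of the symmetric difference $E\triangle B_\rho$ we have
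$$ (1-\delta)|\varphi(r)-\varphi(\rho)|\leq|\psi|. $$
For $r\geq1$ the left side is at least $\frac12(\varphi(\frac12)-\varphi(1))$, so the last bound in \eqref{eq:Psi} forces $r<1$ if $\delta_0$ is small. By \eqref{eq:RadialODE} we have $-\varphi'(r)\geq cr$ on $[0,1]$, and the first bound in \eqref{eq:Psi} now gives $|r^2-\rho^2|\leq C\delta^{1/2}r^2$. Decreasing $\delta_0$ once more, we conclude that $r\leq2\rho$ and $|r-\rho|\leq C\delta^{1/2}\rho$ on $E\triangle B_\rho$. This set therefore has volume at most $C\delta^{1/2}s$, and $|\psi|\leq C\delta^{1/2}\rho^2$ on it. Inserting these bounds and $\Phi(s)\geq s\varphi(\rho)$ into \eqref{eq:UBound} yields
$$ \Phi(s)-U(s)\geq s\,\delta\,(\varphi(\rho)-C\rho^2)\qquad\text{if }\delta\leq\delta_0. $$

If $\delta>\delta_0$, we use $U(s)\leq(1-\delta)s$ instead and obtain
$$ \Phi(s)-U(s)\geq s\,\big(\delta-(1-\varphi(\rho))\big). $$
Fix $\rho$ so small that $\varphi(\rho)-C\rho^2\geq\frac12$ and $1-\varphi(\rho)\leq\frac12\delta_0$. Then $s_0=V(\rho)$ works in both cases.
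\end{proof}

\subsection{The case $p\geq2$}

\begin{proposition}\label{prop:Remainder}
Let $2\leq p<\infty$. For $f\in L^p(\partial X)$, $u=\calP_pf$ and $s\geq0$ we have
\begin{equation}\label{eq:Remainder}
 \frac{c}{1+s}\big(\|f\|_p-\|u\|_\infty\big)\leq\|f\|_p\,\varphi^*(s)-u^*(s)\leq\big(\|f\|_p-\|u\|_\infty\big)\varphi^*(s).
\end{equation}
\end{proposition}

\begin{proof}
The upper bound is contained in Proposition~\ref{prop:Ratio}. For the lower bound let $\|f\|_p=1$ and $\delta=1-\|u\|_\infty$. By Proposition~\ref{prop:Main} the function $\Phi-U$ is nonnegative and nondecreasing. Lemmas~\ref{lem:Talenti} and \ref{lem:Local} give for $s>0$
$$ \varphi^*(s)-u^*(s)\geq\kappa\int_s^\infty\frac{\Phi-U}{I^2}\geq\frac{\kappa s_0\delta}{2}\int_{\max(s,s_0)}^\infty\frac{1}{I^2}\geq\frac{c\,\delta}{1+s}, $$
where the last step uses \eqref{eq:Volume}. The case $s=0$ follows by continuity.
\end{proof}

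\subsection{The case $p<2$}\label{sec:Small}

Let $\FF=\RR,\CC$ and $1<p<2$. In the ball model consider the Knapp--Stein operator
$$ T_pf(b)=t_p\int_{\partial X}|1-\langle b,b'\rangle|^{-\frac{Q}{p'}}f(b')\,db', $$
where $t_p>0$ is chosen so that $T_p1=1$. The sharp Hardy--Littlewood--Sobolev inequalities on the round sphere and on the CR sphere state the following.

\begin{fact}[see \cite{Lie83,FL12}]\label{fct:HLS}
For all $f\in L^p(\partial X)$ we have $\|T_pf\|_{p'}\leq\|f\|_p$.
\end{fact}

\begin{proposition}\label{prop:Small}
For $\FF=\RR,\CC$ the estimate \eqref{eq:Remainder} also holds when $1<p<2$.
\end{proposition}

\begin{proof}
The upper bound is again Proposition~\ref{prop:Ratio}. For $g\in G$ and $x=go$ we have the classical identity
$$ |1-\langle g^{-1}b,g^{-1}b'\rangle|^Q=k(x,b)\,k(x,b')\,|1-\langle b,b'\rangle|^Q. $$
Together with $T_p1=1$ and a change of variables it gives $T_p(k(x,\cdot)^{1/p})=k(x,\cdot)^{1/p'}$. Since the kernel of $T_p$ is symmetric, we obtain $u=\calP_pf=\calP_{p'}(T_pf)$. Recall that $\varphi_p=\varphi_{p'}$, and write
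$$ \|f\|_p\,\varphi^*-u^*=\big(\|f\|_p-\|T_pf\|_{p'}\big)\varphi^*+\big(\|T_pf\|_{p'}\,\varphi^*-u^*\big). $$
The coefficient in the first term is nonnegative by Fact~\ref{fct:HLS}, and $\varphi^*(s)\geq c/(1+s)$ by \eqref{eq:Volume} and \eqref{eq:Asymptotics}. The second term is at least $c(\|T_pf\|_{p'}-\|u\|_\infty)/(1+s)$ by Proposition~\ref{prop:Remainder} for the exponent $p'$. Adding the two bounds proves the claim.
\end{proof}

\begin{remark}
The appeal to Fact~\ref{fct:HLS} is the reason for the restriction $p\geq2$ when $\FF=\HH,\OO$. We do not treat the range $p<2$ for these spaces.
\end{remark}

\subsection{Level sets and $L^p$-$L^q$ norms}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Part (1) follows from \eqref{eq:Remainder} and Lemma~\ref{lem:Distance}. In particular $u^*\leq\varphi^*$ for $u=\calP_pf$, and this gives the inequality in (2). Suppose that both volumes in (2) equal $s$ for some $t\in(0,1)$. Then $s>0$, and $u^*(s)=t=\varphi^*(s)$ by Lemma~\ref{lem:Talenti}. Hence $D(f)=0$ by (1), and $f\in\calM_p$. Conversely, $f\in\calM_p$ implies $u^*=\varphi^*$ by (1).
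\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
Let $\|f\|_p=1$, $u=\calP_pf$ and $\delta=1-\|u\|_\infty$. By \eqref{eq:Remainder} we have $(1-\delta)\varphi^*\leq u^*\leq\varphi^*$, so
$$ (1-\delta)\|\varphi\|_q\leq\|u\|_q\leq\|\varphi\|_q<\infty. $$
The lower bound in \eqref{eq:Remainder} further gives
$$ q\|\varphi\|_q^{q-1}\big(\|\varphi\|_q-\|u\|_q\big)\geq\|\varphi\|_q^q-\|u\|_q^q\geq\int_0^\infty(\varphi^*)^{q-1}(\varphi^*-u^*)\geq c\,\delta\int_0^\infty\frac{\varphi^*(s)^{q-1}}{1+s}\,ds. $$
Thus $1-\|u\|_q/\|\varphi\|_q$ is comparable to $\delta$, and Lemma~\ref{lem:Distance} finishes the proof.
\end{proof}

\section{Computations on the Heisenberg group}\label{sec:Heisenberg}

In this section $X$ is the unit ball of $\CC^n$. Thus $Q=2n$, the Riemannian measure is $(1-|x|^2)^{-n-1}$ times Lebesgue measure, and $V(r)=\frac{\pi^n}{n!}\sinh^{2n}r$.

\subsection{The Cayley transform}

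For $\xi=(z,t)\in H^{2n+1}$ with $z=(z',z_n)$ put
$$ \omega(\xi)=1+|z|^2-it,\qquad\calC\xi=\Big(\frac{2z'}{\omega(\xi)},\frac{2-\omega(\xi)}{\omega(\xi)}\Big)\in\CC^n. $$
For $\eta=(\zeta,t')\in H^{2n-1}$ one computes
$$ 1-\langle\calC\xi,\calC\eta\rangle=\frac{2\big(|z'-\zeta|^2+|z_n|^2+i(t'-t-2\Im(z'\cdot\overline\zeta))\big)}{\omega(\xi)\overline{\omega(\eta)}},\qquad1-|\calC\xi|^2=\frac{4|z_n|^2}{|\omega(\xi)|^2}. $$
The numerator of the first fraction has modulus $2|\xi^{-1}\eta|^2$. So \eqref{eq:BallKernel} becomes
\begin{equation}\label{eq:HeisKernel}
 k(\calC\xi,\calC\eta)=\frac{|z_n|^{2n}|\omega(\eta)|^{2n}}{|\xi^{-1}\eta|^{4n}},\qquad z_n\neq0.
\end{equation}

The Cayley transform $\xi\mapsto(\calC\xi,2z_n/\omega(\xi))$ maps $H^{2n+1}$ bijectively onto $S^{2n+1}$ minus a point, with Jacobian $2^{2n+1}|\omega|^{-2n-2}$ (see e.g.\ \cite{FL12}). Likewise $\calC$ maps $H^{2n-1}$ onto $\partial X=S^{2n-1}$ minus a point, with Jacobian $2^{2n-1}|\omega|^{-2n}$. The projection of $S^{2n+1}$ to the ball sends surface measure to $2\pi$ times Lebesgue measure. Hence $\calC$ maps $\{z_n\neq0\}$ onto $X$, and with $\gamma_n=4^{n-1}\Gamma(n)\pi^{-n}$ we have
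\begin{equation}\label{eq:Measures}
 db=\gamma_n|\omega(\eta)|^{-2n}\,d\eta,\qquad\int_X\Psi\,d\!\vol=\frac{1}{4\pi}\int_{H^{2n+1}}\Psi(\calC\xi)\,\frac{d\xi}{|z_n|^{2n+2}}
\end{equation}
for measurable $\Psi\geq0$.

\subsection{The sharp inequality}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
For $f\in L^p(H^{2n-1})$ define $F$ on $\partial X$ by
$$ F(\calC\eta)=|\omega(\eta)|^{\frac{2n}{p}}f(\eta). $$
By \eqref{eq:Measures} this is a bijection onto $L^p(\partial X)$ with $\|F\|_p=\gamma_n^{1/p}\|f\|_p$. Since $\frac{4n}{p'}=2n-a$ and $\frac{2n}{p'}=\frac{2n}{p}-a$, formulas \eqref{eq:HeisKernel} and \eqref{eq:Measures} give
$$ \calP_pF(\calC\xi)=\frac{\gamma_n}{c_{n,a}}|z_n|^{\frac{2n}{p}}P_af(\xi). $$
Therefore, for $f\neq0$,
\begin{equation}\label{eq:Transfer}
 \frac{\|P_af\|_{L^q(w_q)}}{\|f\|_p}=(4\pi)^{\frac1q}c_{n,a}\gamma_n^{-\frac1{p'}}\cdot\frac{\|\calP_pF\|_{L^q(X)}}{\|F\|_p}.
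\end{equation}
The substitution $s=\sinh^2r$ in \eqref{eq:Spherical} shows that
$$ \|\varphi_p\|_q^q=\frac{\pi^n}{\Gamma(n)}\int_0^\infty{_2F_1}\big(\tfrac{2n+a}{4},\tfrac{2n-a}{4};n;-s\big)^qs^{n-1}\,ds, $$
so that $C_{n,a,q}=(4\pi)^{1/q}c_{n,a}\gamma_n^{-1/p'}\|\varphi_p\|_q$.

By \eqref{eq:HeisKernel}, the function $F$ lies in $\calM_p$ if and only if $f$ is a multiple of $\eta\mapsto|\xi^{-1}\eta|^{-(2n+a)}$ for some $\xi=(z',z_n,t)$ with $z_n\neq0$. This function is the left translate by $(z',t)$ of
$$ (\zeta,t')\mapsto((|z_n|^2+|\zeta|^2)^2+t'^2)^{-\frac{2n+a}{4}}. $$
Hence $f\mapsto F$ maps $\calM$ onto $\calM_p$. The integrand in \eqref{eq:D} is homogeneous of degree $p$ in $(f,h)$, so $D(f)=D(F)$. As $q>p>2$, all three statements now follow from \eqref{eq:Transfer} and Corollary~\ref{cor:C}.
\end{proof}

\begin{remark}\label{rem:Mixed}
For an integer $j\geq0$ and $-2n<a<-4j$, the Poisson transform $P_{a,j}$ of the mixed boundary value problem in \cite[Appendix B]{MOZ16} is a constant multiple of $|z_n|^{2j}P_{a+4j}$. Apply Theorem~\ref{thm:A} with $a+4j$ in place of $a$, so that $p=\frac{4n}{2n+a+4j}$, and with $q=\frac{4n+4}{2n+a}$. Then $w_q=|z_n|^{2jq}$. We thus obtain the norm, the optimizers and the deficit estimate for $P_{a,j}:L^p(H^{2n-1})\to L^q(H^{2n+1})$.
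\end{remark}

\appendix

\section{The isoperimetric inequality}\label{sec:Iso}

We prove Theorem~\ref{thm:Iso} by testing the second variation of an isoperimetric region on coordinate functions with vanishing mean. This use of a centre of mass goes back to Hersch~\cite{Her70}. Reilly~\cite{Rei77} combined it with a Minkowski formula for hypersurfaces, and it also underlies the proof in \cite{FL12}. In nonconstant curvature we need a second formula of Minkowski type, namely \eqref{eq:Div2} below.

\subsection{Isoperimetric regions}

We use the following standard results on existence and regularity \cite{Mor03,Rit23}, on the second variation \cite{BCE88}, and on cut-off functions \cite[Lemma 3.1]{MR02}.

\begin{fact}\label{fct:GMT}
For each $s>0$ there is a bounded open set $E\subseteq X$ of least perimeter among all sets of volume $s$, with the following properties.
\begin{enumerate}
\item The boundary $\partial E$ is the closure of a smooth hypersurface $\Sigma$ of constant mean curvature. The set $\partial E\setminus\Sigma$ is compact, of Hausdorff dimension at most $m-7$, and empty for $m\leq6$. The perimeter measure of $E$ is the area measure of $\Sigma$.
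\item Let $\nu$ be the outer unit normal and $A=\nabla\nu$ the shape operator of $\Sigma$. Every compactly supported real Lipschitz function $\psi$ on $\Sigma$ with $\int_\Sigma\psi=0$ satisfies
$$ \int_\Sigma|\nabla^\Sigma\psi|^2-(|A|^2+\Ric(\nu,\nu))\psi^2\geq0. $$
\item There are compactly supported Lipschitz functions $\chi_j:\Sigma\to[0,1]$ such that $\chi_j\to1$ almost everywhere and $\int_\Sigma|\nabla^\Sigma\chi_j|^2\to0$.
\end{enumerate}
\end{fact}

In our normalization $\Ric(\nu,\nu)=-(m+3\ell)$.

\subsection{Curvature identities}

For a tangent vector $v$ define the symmetric operator $\Pi_v$ by
$$ R(w,v)v=-|v|^2w+\langle w,v\rangle v-3\Pi_vw, $$
where $\langle\cdot,\cdot\rangle$ now denotes the Riemannian metric. The operator $\Pi_v$ is quadratic in $v$, and we write $\Pi(v,w)$ for its symmetric polarization. This tensor is parallel because $X$ is a symmetric space.

For a unit vector $v$, the operator $\Pi_v+v\otimes v$ is the orthogonal projection onto the $\FF$-line $L_v$ through $v$. This line has real dimension $\ell+1$, and $L_w=L_v$ for all unit vectors $w\in L_v$, also in the case $\FF=\OO$ (see \cite[\S19]{Mos73}). Together with the symmetries of $R$ we obtain, for all $v$ and $w$,
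\begin{equation}\label{eq:Pi}
 \Pi_vv=0,\qquad\tr\Pi_v=\ell|v|^2,\qquad\tr\Pi_v^2=\ell|v|^4,\qquad\langle\Pi_vw,w\rangle=\langle\Pi_wv,v\rangle.
\end{equation}
Polarizing the first and the last identity gives
\begin{equation}\label{eq:PiPolar}
 2\Pi(v,w)v=-\Pi_vw,\qquad\langle\Pi_vw_1,w_2\rangle=\langle\Pi(w_1,w_2)v,v\rangle.
\end{equation}
Norms and inner products of operators are taken in the Hilbert--Schmidt sense.

\begin{lemma}\label{lem:Algebra}
Let $N$ and $\nu$ be unit vectors, $\alpha=\langle N,\nu\rangle$ and $\beta=|\Pi_N\nu|=|\Pi_\nu N|$. Let $B$ be the compression of $\Pi(N,\nu)$ to $\nu^\perp$. Then
$$ \tr(\Pi_\nu\Pi_N)=\ell\alpha^2+(\ell-1)\beta^2,\qquad\tr B=\ell\alpha,\qquad|B|^2=\frac\ell2(1+\alpha^2-\beta^2). $$
\end{lemma}

\begin{proof}
For a unit vector $w\in L_N$ we have $L_w=L_N$, so by \eqref{eq:Pi}
$$ \langle(\Pi_\nu+\nu\otimes\nu)w,w\rangle=\langle(\Pi_w+w\otimes w)\nu,\nu\rangle=\alpha^2+\beta^2. $$
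Summing over an orthonormal basis of the range of $\Pi_N$ gives $\tr(\Pi_\nu\Pi_N)+\beta^2=\ell(\alpha^2+\beta^2)$, which is the first formula.

Put $\widetilde B=\Pi(N,\nu)$, so that $\Pi_{N+t\nu}=\Pi_N+2t\widetilde B+t^2\Pi_\nu$. Comparing coefficients in the two trace identities of \eqref{eq:Pi} we find
$$ \tr\widetilde B=\ell\alpha,\qquad4|\widetilde B|^2+2\tr(\Pi_\nu\Pi_N)=\ell(2+4\alpha^2). $$
By \eqref{eq:PiPolar} the vector $\widetilde B\nu=-\frac12\Pi_\nu N$ is orthogonal to $\nu$ and has length $\beta/2$. Hence $\tr B=\tr\widetilde B$ and $|B|^2=|\widetilde B|^2-\frac12\beta^2$, and the other two formulas follow.
\end{proof}

\subsection{The trace of the second variation}

Let $\Sigma$ be any smooth hypersurface with unit normal $\nu$, and let $o\in X$ be any point. For $r=\dist(o,\cdot)$ we abbreviate
$$ N=\nabla r,\qquad S=\sinh r,\qquad C=\cosh r,\qquad\tau=\tanh r, $$
and we denote by $N^\top$ the component of $N$ tangent to $\Sigma$. Define a map $y:X\to T_oX$ and a tangent vector field $Z$ on $\Sigma$ by
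$$ y(\exp_o(rb))=S\,b\quad(|b|=1),\qquad Z=SC\,N^\top+S^2\tau\,\Pi_\nu N. $$
Both are smooth at $o$ as well, since $(\sinh r)/r$ and $SN=\nabla C$ are smooth.

\begin{proposition}\label{prop:Trace}
At every point of $\Sigma$,
$$ |\nabla^\Sigma y|^2-(|A|^2+\Ric(\nu,\nu))|y|^2\leq2\Div_\Sigma Z-|\nabla^\Sigma C|^2. $$
\end{proposition}

\begin{proof}
By continuity we may assume $r>0$. Let $\alpha$, $\beta$ and $B$ be as in Lemma~\ref{lem:Algebra}, and put $\sigma=1-\alpha^2=|N^\top|^2$. Jacobi fields vanishing at $o$ grow like $S$ on $L_N^\perp$ and like $SC$ on the range of $\Pi_N$. Therefore
$$ \nabla N=\tau^{-1}(\id-N\otimes N)+\tau\Pi_N,\qquad|dy(v)|^2=|v|^2+S^2\langle v,N\rangle^2-\tau^2|\Pi_Nv|^2. $$
The second formula gives $|\nabla^\Sigma y|^2=m+S^2\sigma-\tau^2(\ell-\beta^2)$. Using $\tau^2=S^2(1-\tau^2)$ we obtain
\begin{equation}\label{eq:J}
 J:=|\nabla^\Sigma y|^2-\Ric(\nu,\nu)|y|^2=mC^2+S^2\big[2\ell+\sigma+\beta^2+\tau^2(\ell-\beta^2)\big].
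\end{equation}

Next we compute $\Div_\Sigma Z$. From $\Div_\Sigma N^\top=\tau^{-1}(m-\sigma)+\tau(\ell-\beta^2)-\alpha\tr A$ and $(SC)'=C^2+S^2$ we get
\begin{equation}\label{eq:Div1}
 \Div_\Sigma(SC\,N^\top)=mC^2+S^2(\ell+\sigma-\beta^2)-SC\alpha\tr A.
\end{equation}
Let $e_1,\ldots,e_m$ be an orthonormal basis of $\nu^\perp$ with $Ae_i=a_ie_i$. Since $\Pi$ is parallel and $\Pi_\nu\nu=0$,
$$ \Div_\Sigma(\Pi_\nu N)=\tr(\Pi_\nu\nabla N)+\sum_i2a_i\langle\Pi(\nu,e_i)N,e_i\rangle. $$
By \eqref{eq:PiPolar} we have $2\langle N,\Pi(\nu,e_i)e_i\rangle=-\langle N,\Pi_{e_i}\nu\rangle=-\langle Be_i,e_i\rangle$. With Lemma~\ref{lem:Algebra} this gives
$$ \Div_\Sigma(\Pi_\nu N)=\tau^{-1}(\ell-\beta^2)+\tau(\ell\alpha^2+(\ell-1)\beta^2)-\langle A,B\rangle. $$
As $(S^2\tau)'=S^2(3-\tau^2)$ and $\langle\Pi_\nu N,N\rangle=\beta^2$, it follows that
\begin{equation}\label{eq:Div2}
 \Div_\Sigma(S^2\tau\,\Pi_\nu N)=S^2\big[\ell+2\beta^2+\tau^2(\ell\alpha^2+(\ell-2)\beta^2)\big]-S^2\tau\langle A,B\rangle.
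\end{equation}
The sum of \eqref{eq:Div1} and \eqref{eq:Div2} reads $\Div_\Sigma Z=W-S\langle A,T\rangle$, where $T=C\alpha\id+S\tau B$ on $\nu^\perp$ and
\begin{equation}\label{eq:W}
 W=mC^2+S^2\big[2\ell+\sigma+\beta^2+\tau^2(\ell\alpha^2+(\ell-2)\beta^2)\big].
\end{equation}
By Lemma~\ref{lem:Algebra},
\begin{equation}\label{eq:T}
 |T|^2=mC^2\alpha^2+S^2\big[2\ell\alpha^2+\tfrac\ell2\tau^2(1+\alpha^2-\beta^2)\big].
\end{equation}

The inequality $|SA-T|^2\geq0$ now shows that
$$ J-S^2|A|^2\leq2\Div_\Sigma Z+J+|T|^2-2W, $$
and \eqref{eq:J}, \eqref{eq:W} and \eqref{eq:T} give
$$ J+|T|^2-2W=-mC^2\sigma-S^2\big(2\ell+1-\tfrac32\ell\tau^2\big)\sigma-S^2\big(1+(\tfrac52\ell-3)\tau^2\big)\beta^2. $$
Since $\tau^2<1$, the second term on the right is nonpositive. The third is nonpositive for $\ell\geq1$, and it vanishes for $\ell=0$ because then $\beta=0$. Finally $mC^2\sigma\geq S^2\sigma=|\nabla^\Sigma C|^2$.
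\end{proof}

\subsection{The choice of the centre}

\begin{proof}[Proof of Theorem~\ref{thm:Iso}]
Let $s=\vol\Omega>0$, and take $E$, $\Sigma$ and $\chi_j\not\equiv0$ from Fact~\ref{fct:GMT}. It suffices to show that $\area\Sigma\geq I(s)$.

The function $o\mapsto\int_\Sigma\chi_j\cosh\dist(o,\cdot)$ is smooth and proper. Let $o_j$ be a point where it is minimal, and form $y$, $Z$, $S$ and $C$ with respect to $o_j$. The vanishing of the gradient at $o_j$ means that $\int_\Sigma\chi_jy=0$. Comparison with a point of $\Sigma$ shows that $\dist(o_j,\Sigma)$ is at most the diameter of $\partial E$. So we may assume that $o_j$ converges to a point, which we take as our base point $o$. In particular $S$, $\nabla S^2$ and $Z$ are bounded on $\Sigma$, uniformly in $j$.

Apply Fact~\ref{fct:GMT}~(2) to the components of $\chi_jy$ in an orthonormal basis and add the resulting inequalities. Proposition~\ref{prop:Trace} and an integration by parts give
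$$ \int_\Sigma\chi_j^2|\nabla^\Sigma C|^2\leq\int_\Sigma\chi_j\langle\nabla^\Sigma\chi_j,\nabla^\Sigma S^2-4Z\rangle+S^2|\nabla^\Sigma\chi_j|^2. $$
The right side tends to $0$ by Fact~\ref{fct:GMT}~(3), because $\Sigma$ has finite area. By Fatou's lemma $\nabla^\Sigma\cosh\dist(o,\cdot)=0$, so the normal $\nu$ is radial on $\Sigma\setminus\{o\}$.

Every Killing field $Y$ generated by $K$ is therefore tangent to $\Sigma$. By the Gauss--Green formula $\int_EY\psi=\int_\Sigma\psi\langle Y,\nu\rangle=0$ for all $\psi\in C_c^\infty(X)$. As $K$ is connected, $E$ is $K$-invariant up to null sets, and so the support $\partial E$ of its perimeter measure is $K$-invariant. Let $\rho$ be the maximum of $\dist(o,\cdot)$ on $\partial E$. Then $\partial B_\rho\subseteq\partial E$, and $E\subseteq B_\rho$ because $E$ is bounded. Hence
\begin{equation*}
 \area\Sigma\geq\area(\partial B_\rho)=I(V(\rho))\geq I(s).\qedhere
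\end{equation*}
\end{proof}

\end{document}
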